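# On conjugacy separability of Torelli groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Torelli group of a closed surface of genus $g\ge 3$ is not hereditarily conjugacy separable. More strongly, for every prime $p$ it has a normal subgroup of $p$-power index in which no subgroup of finite index is conjugacy separable. The same holds for the terms of the Johnson filtration when the genus is large enough. The terms of the lower central series, from the third on, are themselves not conjugacy separable in large genus. We also show that the profinite completion of the Torelli group has infinite centre.

## 1. Introduction

A group is *conjugacy separable* (CS) if any two non-conjugate elements have non-conjugate images in some finite quotient. It is *hereditarily conjugacy separable* (HCS) if all its subgroups of finite index are CS.

Let $\mathcal C$ be an extension closed variety of finite groups, always assumed to contain a non-trivial group. Using only quotients in $\mathcal C$, and only subgroups open in the pro-$\mathcal C$ topology, one obtains the properties $\mathcal C$-CS and $\mathcal C$-HCS.

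### 1.1. Motivation

Minasyan [Mi1] proved that right angled Artin groups are HCS, and Toinet [To] proved the pro-$p$ version. Ferov [Fe] showed that the class of $\mathcal C$-HCS groups is closed under arbitrary graph products. Hyperbolic virtually compact special groups are HCS [MZ], and free-by-cyclic groups are CS [DHKT].

The standard counterexamples are of two kinds. Some are arithmetic, such as $\mathrm{SL}_3(\mathbb Z)$ [St], and have few finite quotients. Others are built for the purpose, from the Rips construction or from fibre products [MM, Mi2]. One would like to know how far the positive results extend among the groups that occur in topology.

Let $\mathrm{Mod}_g$ be the mapping class group of a closed oriented surface of genus $g$. The *Torelli group* $\mathcal I_g$ is the kernel of the surjection $\mathrm{Mod}_g\to \mathrm{Sp}_{2g}(\mathbb Z)$.

Torelli groups are a natural test case. Like right angled Artin groups, they are residually torsion-free nilpotent [Ha2]. The group $\mathcal I_2$ is free [Me], so it is $\mathcal C$-HCS for every $\mathcal C$. We show that this fails in every higher genus.

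### 1.2. Statement of the results

**Theorem 1.1.** *Let $g\ge 3$ and let $p$ be a prime. Then $\mathcal I_g$ has a normal subgroup $N$ of $p$-power index such that no subgroup of finite index in $N$ is conjugacy separable. For $g\ge 4$ the same is true of the Johnson kernel $\mathcal K_g$.*

Write $\gamma_1(G)=G$ and $\gamma_{k+1}(G)=[G,\gamma_k(G)]$.

**Theorem 1.2.** *Let $k\ge 3$ and $g\ge 2k-1$.*

1. *The group $\gamma_k(\mathcal I_g)$ is not closed in the profinite topology of $\mathrm{Mod}_g$. No subgroup of finite index in $\gamma_k(\mathcal I_g)$ is conjugacy separable.*
2. *Let $M$ be a normal subgroup of $\mathrm{Mod}_g$ with $\gamma_k(\mathcal I_g)\le M\le \mathcal I_g$, for example the $k$-th term of the Johnson filtration. For every prime $p$, the group $M$ has a normal subgroup of $p$-power index in which no subgroup of finite index is conjugacy separable.*

**Theorem 1.3.** *Let $g\ge 3$. The kernel of the map of profinite completions $\widehat{\mathcal I}_g\to\widehat{\mathrm{Mod}}_g$ is central in $\widehat{\mathcal I}_g$ and contains a copy of $\widehat{\mathbb Z}$.*

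The proofs combine three earlier ideas.

- Morita [Mo1, Mo2] and Hain [Ha1] found a central $\mathbb Z$ in a two-step nilpotent quotient of $\mathcal I_g$, related to the Casson invariant.
- Deligne [De] found a central extension of $\mathrm{Sp}_{2g}(\mathbb Z)$ that is not residually finite. We use it to show that the central element above is invisible in finite quotients of $\mathrm{Mod}_g$. Funar and Pitsch [FP] also compare Deligne's extension with mapping class groups.
- A non-separable normal subgroup tends not to be CS. This goes back to Grossman's argument [Gr], and was used in hyperbolic groups by Martino and Minasyan [MM].

Hain and Matsumoto [HM] proved that the pro-$\ell$ completion of $\mathcal I_g$ does not embed in the relative pro-$\ell$ completion of $\mathrm{Mod}_g$. Theorem 1.3 is the profinite counterpart of their theorem, and may be known to experts. I know of no earlier statement of Theorems 1.1 and 1.2.

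These results fall short of the two main questions about these groups. They do not decide whether $\mathcal I_g$ itself is CS, or whether $\mathrm{Mod}_g$ is HCS.

**Notation.** From now on $g\ge 3$. We abbreviate $\mathrm{Mod}=\mathrm{Mod}_g$, $\mathcal I=\mathcal I_g$, $\mathcal K=\mathcal K_g$ and $\mathrm{Sp}=\mathrm{Sp}_{2g}(\mathbb Z)$.

## 2. Normal subgroups and the profinite topology

If $M$ is normal in $G$, then its closure $\overline M$ in the profinite topology of $G$ is the intersection of the sets $\Gamma M$, where $\Gamma$ runs over the subgroups of finite index in $G$.

**Lemma 2.1.** *Let $M$ be a finitely generated normal subgroup of $G$ and let $t\in\overline M$. For every $f\in M$, the elements $f$ and $tft^{-1}$ are conjugate in every finite quotient of $M$.*

*Proof.* Since $M$ is finitely generated, it is enough to consider quotients $M/L$ with $L$ characteristic and of finite index in $M$. The kernel $\Gamma$ of the action of $G$ on $M/L$ has finite index in $G$. Hence $t\in\Gamma M$, and $t$ acts on $M/L$ as an inner automorphism. $\square$

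An automorphism is *pointwise inner* if it maps every element to a conjugate of itself. We need the following facts. The last one is due to Antolín, Minasyan and Sisto.

**Theorem 2.2** ([Os], [AMS]). *Let $G$ be acylindrically hyperbolic.*

1. *Subgroups of finite index in $G$, and infinite normal subgroups of $G$, are acylindrically hyperbolic.*
2. *The centre of $G$ is finite, and $G$ is not a direct product of two infinite groups.*
3. *If $G$ has no non-trivial finite normal subgroup, then every pointwise inner automorphism of $G$ is inner.*

The group $\mathrm{Mod}$ is acylindrically hyperbolic [Os], and $\mathcal I$ is torsion-free [FM]. Moreover, $\mathcal I$ is closed in $\mathrm{Mod}$, because $\mathrm{Sp}$ is residually finite.

**Lemma 2.3.** *Let $M\le\mathcal I$ be an infinite subgroup whose normaliser $\Gamma$ has finite index in $\mathrm{Mod}$. Then $M$ is acylindrically hyperbolic and its centraliser in $\mathcal I$ is trivial.*

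*Proof.* The first claim follows from Theorem 2.2(1). The centre of $M$ is finite and torsion-free, hence trivial.

Let $C\le\Gamma$ be the centraliser of $M$ in $\mathrm{Mod}$. Then $MC=M\times C$ is an infinite normal subgroup of $\Gamma$. By Theorem 2.2(1) and (2), $C$ is finite. Thus $C\cap\mathcal I=\{1\}$. $\square$

**Proposition 2.4.** *Let $N\le\mathcal I$ be an infinite, finitely generated, normal subgroup of $\mathrm{Mod}$ that is not closed in $\mathrm{Mod}$. Then no subgroup of finite index in $N$ is CS.*

*Proof.* Let $M$ have finite index in $N$. The group $N$ has only finitely many subgroups of that index, so the normaliser $\Gamma$ of $M$ has finite index in $\mathrm{Mod}$.

The subgroup $M$ is not closed, since $N$ is a finite union of its cosets. Choose $t\in\overline M\setminus M$. The subgroups $\Gamma$ and $\mathcal I$ are closed and contain $M$, so $t\in\Gamma\cap\mathcal I$. The profinite topology of $\Gamma$ is induced from $\mathrm{Mod}$, so $t$ also lies in the closure of $M$ in $\Gamma$.

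Suppose that $M$ is CS. By Lemma 2.1, conjugation by $t$ is a pointwise inner automorphism of $M$. By Lemma 2.3 and Theorem 2.2(3), it agrees with conjugation by some $m\in M$. Then $m^{-1}t\in\mathcal I$ centralises $M$, so $t=m$ by Lemma 2.3. This contradicts $t\notin M$. $\square$

We will apply this proposition using the following finiteness results.

**Theorem 2.5** (Johnson [Jo1]; Ershov and He [EH]; Church, Ershov and Putman [CEP]). *The group $\mathcal I$ is finitely generated for $g\ge3$, and $\mathcal K$ is finitely generated for $g\ge 4$. If $k\ge3$ and $g\ge 2k-1$, then $\gamma_k(\mathcal I)$ is finitely generated.*

In the last case $\mathcal I/\gamma_k(\mathcal I)$ is polycyclic, so every subgroup between $\gamma_k(\mathcal I)$ and $\mathcal I$ is finitely generated as well.

## 3. A quotient of the mapping class group

### 3.1. Two cohomology classes

Let $\widetilde{\mathrm{Sp}}$ be the preimage of $\mathrm{Sp}$ in the universal cover of $\mathrm{Sp}_{2g}(\mathbb R)$. It is a central extension of $\mathrm{Sp}$ by an infinite cyclic group $\langle z\rangle$.

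Denote the class of this extension by $\lambda\in H^2(\mathrm{Sp};\mathbb Z)$, and use the same letter for its pullbacks. Up to sign, $\lambda$ is the first Chern class of the Hodge bundle.

**Theorem 3.1** (Deligne [De]). *Every subgroup of finite index in $\widetilde{\mathrm{Sp}}$ contains $z^2$.*

Let $H$ be the first rational homology of the surface, and put $U_{\mathbb Q}=\Lambda^3H/H$. This is a non-trivial irreducible representation of the symplectic group. It carries an invariant non-degenerate alternating form $\omega$.

The Johnson homomorphism $\tau\colon\mathcal I\to U_{\mathbb Q}$ has kernel $\mathcal K$, and it induces an isomorphism $H_1(\mathcal I;\mathbb Q)\cong U_{\mathbb Q}$ [Jo2].

Morita [Mo2] extended $\tau$ to a crossed homomorphism on $\mathrm{Mod}$, with values in an $\mathrm{Sp}$-invariant lattice $U\subset U_{\mathbb Q}$. Together with the symplectic representation, this gives a homomorphism
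$$\rho\colon \mathrm{Mod}\to U\rtimes\mathrm{Sp}.$$

Rescale $\omega$ so that it is integral on $U$. Let $c\in H^2(U\rtimes \mathrm{Sp};\mathbb Z)$ be the class of the cocycle
$$\big((u,A),(v,B)\big)\mapsto \omega(u,Av).$$
It is the cup square, formed using $\omega$, of the class of the crossed homomorphism $(u,A)\mapsto u$.

**Theorem 3.2** (Morita [Mo3]; see also Hain and Reed [HR]). *In $H^2(\mathrm{Mod};\mathbb Q)$, the class $\rho^*c$ is a non-zero rational multiple of $\lambda$.*

The group $\mathrm{Mod}$ is finitely presented, so an integral class of degree two that vanishes rationally is torsion. We may therefore fix non-zero integers $a,b$ with
$$a\,\rho^*c+b\,\lambda=0\quad\text{in } H^2(\mathrm{Mod};\mathbb Z).\tag{1}$$

### 3.2. The extension $E$

Let $\ell$ be a normalised cocycle representing $\lambda$. Define $E$ to be the set $\mathbb Z\times U\times\mathrm{Sp}$ with the multiplication
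$$(i,u,A)(j,v,B)=\big(i+j+a\,\omega(u,Av)+b\,\ell(A,B),\ u+Av,\ AB\big).$$
This is the central extension of $U\rtimes\mathrm{Sp}$ with class $ac+b\lambda$. Its kernel is generated by $\zeta=(1,0,1)$.

The kernel $\mathcal H$ of $E\to\mathrm{Sp}$ is torsion-free and nilpotent of class two. Its commutators are
$$[(i,u,1),(j,v,1)]=\zeta^{\,2a\,\omega(u,v)}.\tag{2}$$

For $n\ge1$ put
$$\mathcal H(n)=\{(i,u,1)\mid i\in n\mathbb Z,\ u\in nU\}.$$
This subgroup is normal in $\mathcal H$ by (2). It is normal in $E$, because conjugation by $(0,0,B)$ sends $(i,u,1)$ to $(i,Bu,1)$. Its index in $\mathcal H$ is a power of $n$, and $\zeta^m\in\mathcal H(n)$ if and only if $n$ divides $m$.

By (1), the homomorphism $\rho$ lifts to a homomorphism
$$\sigma\colon\mathrm{Mod}\to E.$$
Write $R=\ker\sigma$. We have $\sigma^{-1}(\mathcal H)=\mathcal I$ and $\sigma^{-1}(\langle\zeta\rangle)=\mathcal K$. In particular
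$$\gamma_3(\mathcal I)\le R\le\mathcal K.$$

**Lemma 3.3.** *For every subgroup $\Gamma$ of finite index in $\mathrm{Mod}$, the group $\sigma(\Gamma)$ contains $\zeta^{2b}$.*

*Proof.* The projection of $\sigma(\mathcal I)$ to $U$ is $\tau(\mathcal I)$, which has finite index in $U$. By (2), $\sigma(\mathcal I)$ therefore contains a non-trivial power of $\zeta$. Hence $\sigma(\mathcal I)$ has finite index in $\mathcal H$. Since $\mathrm{Mod}$ maps onto $\mathrm{Sp}$, it follows that $\sigma(\Gamma)$ has finite index in $E$.

Identify $\widetilde{\mathrm{Sp}}$ with $\mathbb Z\times\mathrm{Sp}$, with multiplication given by $\ell$. Then $(i,A)\mapsto(bi,0,A)$ is a homomorphism $\widetilde{\mathrm{Sp}}\to E$ taking $z$ to $\zeta^b$. The preimage of $\sigma(\Gamma)$ has finite index in $\widetilde{\mathrm{Sp}}$, so it contains $z^2$ by Theorem 3.1. $\square$

## 4. The Torelli group and the Johnson kernel

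The next lemma is used in the proofs of both Theorem 1.1 and Theorem 1.2.

**Lemma 4.1.** *Let $M_0\le M\le\mathcal I$ be normal subgroups of $\mathrm{Mod}$, where $M$ is finitely generated and $M_0$ is an infinite subgroup of $R$. Suppose that some $t\in\overline{M_0}$ satisfies $\sigma(t)=\zeta^m$ with $m\ne0$.*

*Let $n$ be a power of a prime $p$ that does not divide $m$, and put*
$$N=M\cap\sigma^{-1}(\mathcal H(n)).$$
*Then $N$ is normal in $\mathrm{Mod}$, has $p$-power index in $M$, and is not closed in $\mathrm{Mod}$. No subgroup of finite index in $N$ is CS.*

*Proof.* The subgroup $N$ is normal because $M$ and $\mathcal H(n)$ are. The quotient $M/N$ embeds in the finite $p$-group $\mathcal H/\mathcal H(n)$. Thus $N$ has $p$-power index in $M$ and is finitely generated.

Since $M_0\le N$, the group $N$ is infinite and $t\in\overline N$. On the other hand $\sigma(t)\notin\mathcal H(n)$, so $t\notin N$. Now apply Proposition 2.4. $\square$

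*Proof of Theorem 1.1.* By Lemma 3.3 there is $t\in\mathrm{Mod}$ with $\sigma(t)=\zeta^{2b}$. The same lemma shows that $t\in\Gamma R$ for every $\Gamma$ of finite index in $\mathrm{Mod}$. Hence $t\in\overline R$.

The group $R$ is infinite. Indeed, $\mathcal I/R$ is nilpotent, while $\mathcal I$ is acylindrically hyperbolic and so contains a non-abelian free group.

Apply Lemma 4.1 with $M_0=R$, and with $M=\mathcal I$ or $M=\mathcal K$. These groups are finitely generated by Theorem 2.5. $\square$

*Proof of Theorem 1.3.* Let $X$ be the kernel of $\widehat{\mathcal I}\to\widehat{\mathrm{Mod}}$.

Let $L$ be a characteristic subgroup of finite index in $\mathcal I$. The conjugation action of $\mathcal I$ on $\mathcal I/L$ extends to a homomorphism from $\mathrm{Mod}$ to the finite group $\mathrm{Aut}(\mathcal I/L)$. Therefore $X$ acts trivially on $\mathcal I/L$. As $\mathcal I$ is finitely generated, these quotients are cofinal, and so $X$ is central.

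Let $\widehat\sigma\colon\widehat{\mathcal I}\to\widehat{\mathcal H}$ be induced by $\sigma$. For $\Gamma$ of finite index in $\mathrm{Mod}$, let $X_\Gamma$ be the closure of $\Gamma\cap\mathcal I$ in $\widehat{\mathcal I}$. Then $X=\bigcap_\Gamma X_\Gamma$.

By Lemma 3.3, each $\Gamma$ contains an element that maps to $\zeta^{2b}$, and such an element lies in $\mathcal I$. The compact sets $X_\Gamma\cap\widehat\sigma^{-1}(\zeta^{2b})$ therefore have the finite intersection property. Let $x$ lie in all of them.

The image of $\zeta$ in $\mathcal H/\mathcal H(n)$ has order $n$, so the closure of $\langle\zeta^{2b}\rangle$ in $\widehat{\mathcal H}$ is isomorphic to $\widehat{\mathbb Z}$. The procyclic subgroup of $X$ generated by $x$ maps onto this closure. It is therefore isomorphic to $\widehat{\mathbb Z}$ too. $\square$

## 5. The lower central series

In this section $g\ge5$. We need to find a preimage of a non-trivial power of $\zeta$ in the closure of $\gamma_k(\mathcal I)$, which is a smaller group than $R$. To do so, we lift a finite index subgroup of $\widetilde{\mathrm{Sp}}$ through the nilpotent quotients of $\mathcal I$.

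### 5.1. Some auxiliary statements

**Theorem 5.1** (Borel [Bo]; see [Ts] for the range). *Let $g\ge5$ and let $\Lambda$ have finite index in $\mathrm{Sp}$.*

1. *We have $H^1(\Lambda;\mathbb Q)=0$, and $H^2(\Lambda;\mathbb Q)$ is one-dimensional, spanned by $\lambda$.*
2. *If $W$ is a non-trivial irreducible algebraic representation of the symplectic group over $\mathbb Q$, then $H^i(\Lambda;W)=0$ for $i\le2$.*

Suppose that $D$ is a group with a finitely generated free abelian normal subgroup $W$. Put $W_{\mathbb Q}=W\otimes\mathbb Q$. We write $W_{\mathbb Q}D$ for the extension of $D/W$ by $W_{\mathbb Q}$ obtained by pushing out. It contains $D$.

**Lemma 5.2.** *Let $\theta\colon G\to W_{\mathbb Q}D$ be a homomorphism with $G$ finitely generated. Then $\theta^{-1}(D)$ has finite index in $G$.*

*Proof.* For some integer $e\ge1$, the images of the generators lie in the subgroup $(\tfrac1eW)D$. This subgroup contains $D$ with finite index. $\square$

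Fix $k\ge3$. Let $T/\gamma_k(\mathcal I)$ be the torsion subgroup of the finitely generated nilpotent group $\mathcal I/\gamma_k(\mathcal I)$. It is finite. Put
$$V=\mathcal I/T,\qquad L=\mathrm{Mod}/T.$$
Since $\mathcal H$ is torsion-free of class two, $\sigma$ factors through $L$. We use the same letter for the induced map.

**Lemma 5.3.** *There is a subgroup $D\le L$ whose image in $\mathrm{Sp}$ has finite index, and such that $D\cap V$ is central in $D$.*

*Proof.* After tensoring with $\mathbb Q$, each factor of the lower central series of $V$ is an equivariant quotient of a tensor power of $H_1(\mathcal I;\mathbb Q)=U_{\mathbb Q}$. It is therefore an algebraic representation.

Taking isolators and refining, we obtain a series
$$V=V_0\ge V_1\ge\dots\ge V_r=\{1\}$$
of normal subgroups of $L$. Each factor $W=V_i/V_{i+1}$ is free abelian and centralised by $V$, and $W_{\mathbb Q}$ is an irreducible algebraic representation.

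We construct subgroups $D_i\le L/V_i$ with two properties:

- the image $\Lambda_i$ of $D_i$ in $\mathrm{Sp}$ has finite index;
- the subgroup $Z_i=D_i\cap(V/V_i)$ is central in $D_i$.

Such a subgroup $D_i$ is finitely generated, because $\Lambda_i$ and $Z_i$ are. Start with $D_0=\mathrm{Sp}$. Given $D_i$, let $D'$ and $Z'$ be the preimages of $D_i$ and $Z_i$ in $L/V_{i+1}$, and put $W=V_i/V_{i+1}$.

*Case 1: $W_{\mathbb Q}$ is a non-trivial representation.* The group $Z_i$ is central in $D_i$ and acts trivially on $W$. The Hochschild–Serre spectral sequence for $H^*(D_i;W_{\mathbb Q})$ therefore has
$$E_2^{s,q}=H^s(\Lambda_i;W_{\mathbb Q})\otimes H^q(Z_i;\mathbb Q).$$
These terms vanish for $s\le 2$ by Theorem 5.1(2). Hence $H^2(D_i;W_{\mathbb Q})=0$, and the extension $W_{\mathbb Q}D'\to D_i$ splits.

By Lemma 5.2, a splitting maps some finite index subgroup of $D_i$ into $D'$. Its image serves as $D_{i+1}$.

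*Case 2: $W_{\mathbb Q}$ is the trivial representation.* Then $W$ is central in $D'$. For each $x\in Z'$, the map $d\mapsto[d,x]$ is a homomorphism from $D'$ to the abelian group $W$. So $D_{i+1}=[D',D']$ centralises $Z'$.

The image of $D_{i+1}$ in $\mathrm{Sp}$ is $[\Lambda_i,\Lambda_i]$, which has finite index by Theorem 5.1(1).

Finally, take $D=D_r$. $\square$

**Proposition 5.4.** *There is $t\in\overline{\gamma_k(\mathcal I)}$ such that $\sigma(t)=\zeta^m$ with $m\neq0$.*

*Proof.* Let $D$ be as in Lemma 5.3. It is a central extension of a finite index subgroup $\Lambda\le\mathrm{Sp}$ by the finitely generated free abelian group $Z=D\cap V$.

By Theorem 5.1(1), the class of the extension $Z_{\mathbb Q}D$ equals $\lambda\otimes v$ for some $v\in Z_{\mathbb Q}$. Let $\widetilde\Lambda$ be the preimage of $\Lambda$ in $\widetilde{\mathrm{Sp}}$. There is then a homomorphism $\widetilde\Lambda\to Z_{\mathbb Q}D$ that covers the identity of $\Lambda$ and sends $z$ to $v$. By Lemma 5.2 it restricts to a homomorphism
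$$\theta\colon\widetilde\Lambda_0\to D\le L,$$
where $\widetilde\Lambda_0$ has finite index in $\widetilde{\mathrm{Sp}}$. Let $\Lambda_0$ be the image of $\widetilde\Lambda_0$ in $\mathrm{Sp}$.

By Theorem 3.1, $z^2\in\widetilde\Lambda_0$, and the element $x=\theta(z^2)\in Z$ lies in every subgroup of finite index in $L$.

The element $\sigma(x)\in\mathcal H$ commutes with $\sigma\theta(\widetilde\Lambda_0)$, so its image in $U$ is fixed by $\Lambda_0$. By Theorem 5.1(2) in degree zero, this image is zero. Thus $\sigma(x)=\zeta^m$ for some integer $m$.

Suppose that $m=0$. Then $\sigma\theta$ induces a homomorphism $\Lambda_1\to E$, where $\Lambda_1=\widetilde\Lambda_0/\langle z^2\rangle$. The map $\Lambda_1\to\Lambda_0$ is surjective with kernel of order at most two. It therefore induces isomorphisms in cohomology with coefficients in $\mathbb Q$ and in $U_{\mathbb Q}$.

Consider the composite $\Lambda_1\to E\to U\rtimes\mathrm{Sp}$. Since it lifts to $E$, the class $ac+b\lambda$ pulls back to zero. The pullback of $c$ is the cup square of a class in $H^1(\Lambda_1;U_{\mathbb Q})=0$, so it is rationally zero. Hence $\lambda=0$ in $H^2(\Lambda_0;\mathbb Q)$, contrary to Theorem 5.1(1). So $m\ne0$.

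The preimage of $x$ in $\mathrm{Mod}$ is a coset of $T$ that meets every subgroup of finite index in $\mathrm{Mod}$. It is a finite union of cosets of $\gamma_k(\mathcal I)$. Subgroups of finite index are closed under finite intersections, so one of these cosets, say $t\,\gamma_k(\mathcal I)$, meets all of them. This means that $t\in\overline{\gamma_k(\mathcal I)}$, and $\sigma(t)=\sigma(x)=\zeta^m$. $\square$

### 5.2. Proof of Theorem 1.2

The hypotheses give $g\ge5$. Put $M_0=\gamma_k(\mathcal I)$. This group is contained in $R$, and it is infinite because $\mathcal I$ contains a non-abelian free group.

By Theorem 2.5, every subgroup $M$ between $M_0$ and $\mathcal I$ is finitely generated. If $M$ is normal in $\mathrm{Mod}$, then Proposition 5.4 supplies the element $t$ required in Lemma 4.1. This proves (2).

When $M=M_0$, the subgroup $N$ of Lemma 4.1 is $M_0$ itself, since $M_0\le R$. This proves (1). $\square$

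## 6. Some corollaries

The first corollary shows that no choice of variety, and no passage to a subgroup of finite index, restores hereditary conjugacy separability.

**Corollary 6.1.** *Let $g\ge3$ and let $\mathcal C$ be an extension closed variety of finite groups. No subgroup of finite index in $\mathcal I_g$ is $\mathcal C$-HCS. The same is true of $\mathcal K_g$ for $g\ge4$, and of the groups $M$ in Theorem 1.2.*

*Proof.* The class $\mathcal C$ contains all finite $p$-groups for some prime $p$. Let $N$ be the subgroup given for this prime by Theorem 1.1 or Theorem 1.2.

If $J$ has finite index in the group under consideration, then $J\cap N$ is normal of $p$-power index in $J$. It is therefore open in the pro-$\mathcal C$ topology of $J$. It is not CS, so it is not $\mathcal C$-CS. $\square$

Let $\pi$ be the fundamental group of the surface. We say that $\mathcal I_g$ has the *congruence subgroup property* if each of its finite index subgroups contains the kernel of $\mathcal I_g\to\mathrm{Out}(\pi/\pi')$ for some characteristic subgroup $\pi'$ of finite index in $\pi$.

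**Corollary 6.2.** *For $g\ge3$, the group $\mathcal I_g$ does not have the congruence subgroup property.*

*Proof.* The kernels in the definition are closed in $\mathrm{Mod}$ and have finite index in $\mathcal I$. Any subgroup of $\mathcal I$ containing one of them is therefore closed in $\mathrm{Mod}$. The subgroup $N$ constructed in the proof of Theorem 1.1 is not closed. $\square$

**Corollary 6.3.** *For $g\ge3$ and every prime $p$, the group $\mathcal I_g$ has a normal subgroup $N$ of $p$-power index such that $\mathrm{Out}(N)$ is not residually finite. For $k\ge3$ and $g\ge2k-1$, the group $\mathrm{Out}(\gamma_k(\mathcal I_g))$ is not residually finite.*

*Proof.* In either case, let $N$ and $t\in\overline N\setminus N$ be as in Lemma 4.1. Then $t\in\mathcal I$. By Lemma 2.3, conjugation by $t$ is not an inner automorphism of $N$.

The preimage in $\mathrm{Mod}$ of a finite index subgroup of $\mathrm{Out}(N)$ has finite index and contains $N$, so it contains $t$. Thus the class of $t$ is a non-trivial element of every finite index subgroup of $\mathrm{Out}(N)$. $\square$
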